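# From the tacnode and critical kernels to the Pearcey kernel by two energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geudens and Zhang proved that the tacnode kernel and the critical kernel of the two-matrix model converge to the Pearcey kernel in a double scaling limit. Their proof is a steepest descent analysis of a $4\times4$ Riemann–Hilbert problem. We give a short proof of both theorems from the associated linear differential equation. After rescaling, this equation is a regular perturbation of the Pearcey equation. Two energy estimates show that decaying solutions converge to decaying solutions, and these determine the kernels.

## 1. Introduction

### The kernels

Write $e_j$ for the standard basis vectors and put $E_{jk}=e_je_k^T$. Let
$$
u=e_1+e_2,\qquad v=e_3+e_4,\qquad P=E_{12}+E_{21}-E_{34}-E_{43}.
$$
Fix $0<\varphi_1<\varphi_2<\pi/2$. Let $\Gamma_0,\dots,\Gamma_4$ be the rays from $0$ with arguments $0,\varphi_1,\varphi_2,\pi-\varphi_2,\pi-\varphi_1$, and let $\Gamma_{k+5}=-\Gamma_k$. All rays are oriented outwards. Put
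$$
\begin{gathered}
J_0=E_{13}-E_{31}+E_{22}+E_{44},\qquad J_1=I+E_{31},\qquad J_2=I-E_{21}+E_{34},\\
J_3=I+E_{12}-E_{43},\qquad J_4=I-E_{42},\qquad J_{k+5}=PJ_kP .
\end{gathered}
$$

For $s,t\in\mathbb R$, the *tacnode Riemann–Hilbert (RH) problem* [DKZ, DG] asks for a $4\times4$ matrix $M(z)=M(z;s,t)$ that is analytic off the rays, is bounded near $0$, and satisfies $M_+=M_-J_k$ on $\Gamma_k$. As $z\to\infty$, it is required that
$$
\begin{aligned}
M(z)={}&\big(I+O(z^{-1})\big)\operatorname{diag}\big((-z)^{-1/4},z^{-1/4},(-z)^{1/4},z^{1/4}\big)\,
\frac1{\sqrt2}\begin{pmatrix}1&0&-i&0\\0&1&0&i\\-i&0&1&0\\0&i&0&1\end{pmatrix}\\
&\times\operatorname{diag}\big(e^{-\psi(-z)+tz},\,e^{-\psi(z)-tz},\,e^{\psi(-z)+tz},\,e^{\psi(z)-tz}\big).
\end{aligned}\tag{1}
$$
Here $\psi(z)=\frac23z^{3/2}+2sz^{1/2}$, and all branches are principal.

Let $\widehat M$ be the analytic continuation of $M$ from the sector containing the positive imaginary axis. Put $N(x,y)=\widehat M(x)^{-1}\widehat M(y)$. The tacnode kernel and the critical kernel are
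$$
K^{\rm tac}(x,y;s,t)=\frac{v^TN(y,x)\,u}{2\pi i(x-y)},\qquad
K^{\rm cr}(x,y;s,t)=\frac{(e_2-e_1)^TM(ix)^{-1}M(iy)\,u}{2\pi i(x-y)} .
$$

The Pearcey kernel [BH, BK] is
$$
K^{\rm Pe}(x,y;\sigma)=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-\sigma p(x)q(y)}{x-y},
$$
where
$$
p(x)=\frac1{2\pi}\int_{\mathbb R}e^{-\zeta^4/4-\sigma\zeta^2/2+ix\zeta}\,d\zeta,\qquad
q(x)=\frac1{2\pi}\int_\Sigma e^{\zeta^4/4+\sigma\zeta^2/2+ix\zeta}\,d\zeta .
$$
The contour $\Sigma$ consists of the rays with arguments $\pi/4$ and $5\pi/4$, oriented inwards, and those with arguments $3\pi/4$ and $7\pi/4$, oriented outwards.

### The result

**Theorem.** *Let $\sigma\in\mathbb R$, and let the real parameters $(s,t,\lambda)$ run through a sequence with*
$$
t\to+\infty,\qquad \frac{t^2+2s}{\sqrt t}\to\sigma,\qquad \frac{\lambda}{(4t)^{1/4}}\to1. \tag{2}
$$
*The kernels extend to entire functions of $(x,y)$, and uniformly on compact subsets of $\mathbb C^2$,*
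$$
\lambda^{-1}K^{\rm tac}(x/\lambda,\,y/\lambda;\,s,t)\to K^{\rm Pe}(y,x;\sigma),\tag{3}
$$
$$
\lambda^{-1}K^{\rm tac}(x/\lambda,\,y/\lambda;\,s,-t)\to K^{\rm Pe}(x,y;\sigma),\tag{4}
$$
$$
\lambda^{-1}K^{\rm cr}(x/\lambda,\,y/\lambda;\,s,t)\to K^{\rm Pe}(x,y;-\sigma).\tag{5}
$$

To recover the theorems of Geudens and Zhang, take
$$
s=-\frac{a^2}2,\qquad t=|a|\Big(1\pm\frac{\sigma}{2|a|^{3/2}}\Big),\qquad \lambda=\sqrt2\,|a|^{1/4},\qquad |a|\to\infty .
$$
Then $(t^2+2s)/\sqrt t\to\pm\sigma$. With the upper sign, (3) and (4) give [GZ, Theorem 2.3]. With the lower sign, (5) gives [GZ, Theorem 3.3].

### Previous work and what is new

The limits are due to Geudens and Zhang [GZ]. Their proof uses five transformations of the RH problem, phase functions on a four-sheeted Riemann surface, and sign estimates for these functions along the jump contours. It also needs a global parametrix, two Airy parametrices, a Pearcey parametrix, and small-norm theory.

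I know of no other proof. Bertola and Cafasso [BC] confirmed the tacnode-to-Pearcey limit of gap probabilities numerically, and announced a proof of it by steepest descent for a different RH problem. The kernels have also been expressed through Airy resolvents [D, K] and through the $2\times2$ Lax pair of Painlevé II [LW]. Those formulas are not needed here.

What is new is the proof. It uses no steepest descent, either nonlinear or classical, and no result of [GZ]. Its central step, Lemma 3, consists of differentiating two explicit quadratic forms. The slightly more general scaling (2) and the complex arguments require no extra work.

### Quoted results

We use three facts. The first two hold at fixed $s,t$, and the third concerns a scalar ODE.

**(A) Solvability** [DG, Theorem 2.2]. The RH problem has a unique solution for all real $s,t$.

**(B) The differential equation** ([DG, D]; in this form [K, Proposition 2.3 and Lemma 3.1]). Let $w$ be the Hastings–McLeod solution, that is, the solution of $w''=2w^3+\xi w$ with $w(\xi)\sim{\rm Ai}(\xi)$ as $\xi\to+\infty$. Put
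$$
\xi=2^{2/3}(2s-t^2),\quad d=2^{-1/3}w(\xi),\quad \alpha=2d^2+2s-t^2,\quad \beta=2^{1/3}w'(\xi).
$$
The columns $m=(m_1,\dots,m_4)^T$ of $M$ solve a system $m'=U(z)m$ with polynomial coefficients. The first two rows of $U$ have the form $(U_0\ \ iI_2)$, with $U_0$ independent of $z$. Eliminating $m_3$ and $m_4$ gives
$$
\begin{aligned}
m_1''&=\phantom{-}2t\,m_1'+2d\,m_2'+(\alpha-z)m_1-\beta m_2,\\
m_2''&=-2t\,m_2'-2d\,m_1'+(\alpha+z)m_2-\beta m_1 .
\end{aligned}\tag{6}
$$

**(C) The Hastings–McLeod boundary condition** [HM]. The function $w$ is real and smooth on $\mathbb R$, and $w(\xi)\sim\sqrt{-\xi/2}$ as $\xi\to-\infty$.

By (B) and (1), $\widehat M$ is entire and everywhere invertible.

## 2. Reduction to a $2\times2$ block

We first read off some consequences of the RH problem. The two symmetries are known (see [DKZ, D, GZ]), and we include their short proofs.

**Decay.** Since $J_1e_2=J_2e_2=e_2$, the second column of $\widehat M$ obeys (1) down to the positive real axis. Also $\operatorname{Re}\psi(\pm ir)\sim-\frac{\sqrt2}3r^{3/2}$ as $r\to+\infty$. Hence, for fixed $s,t$ and $r\to+\infty$,
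$$
\widehat M(r)e_2=O(e^{-r}),\qquad \widehat M(ir)e_3\to0,\qquad \widehat M(ir)e_4\to0. \tag{7}
$$

**Reversal of $t$.** Let $\Omega=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$. The multiplicative map $X\mapsto\Omega^{-1}X^{-T}\Omega$ fixes every $J_k$ and turns (1) into (1) with $-t$ in place of $t$. By uniqueness, $M(z;s,t)^{-T}=\Omega M(z;s,-t)\Omega^{-1}$. Transposing the numerator of $K^{\rm tac}$ and using $u^T\Omega=v^T$ and $\Omega^{-1}v=-u$, we get
$$
K^{\rm tac}(x,y;s,-t)=K^{\rm tac}(y,x;s,t).
$$
So (4) follows from (3).

**Reflection.** The matrix $PM(-z)P$ also solves the RH problem, so $M(-z)=PM(z)P$. We have $J_4J_5J_6=I-E_{24}$ and $J_7=J_3^{-1}$. Thus in the sector containing the negative imaginary axis,
$$
M=\widehat M\,J_3J_4J_5J_6J_7=\widehat M\,(I-uv^T). \tag{8}
$$
Combining these two facts gives
$$
\widehat M(-z)=P\,\widehat M(z)\,S,\qquad S=P+uv^T. \tag{9}
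$$
The matrix $S$ satisfies $S^2=I$, $Se_1=e_2$, $Su=u$ and $e_1^TS=e_2^T+v^T$. Therefore $N(-y,-x)=S\,N(y,x)\,S$, and
$$
2\pi i(x-y)\,K^{\rm tac}(x,y;s,t)=e_1^TN(-y,-x)\,u-e_2^TN(y,x)\,u. \tag{10}
$$
The factor $I-uv^T$ in (8) fixes the column $u$ and the row $(e_2-e_1)^T$. So, for all signs of $x$ and $y$,
$$
2\pi i(x-y)\,K^{\rm cr}(x,y;s,t)=(e_2-e_1)^TN(ix,iy)\,u. \tag{11}
$$

The right sides of (10) and (11) are entire and vanish for $x=y$, so both kernels are entire. Moreover, **both kernels depend only on the upper left $2\times2$ block of $N$.**

## 3. The Pearcey equation

We now obtain the same two formulas for the Pearcey kernel, starting from
$$
g'''=\sigma g'-xg. \tag{12}
$$
The use of a Wronskian matrix to express $K^{\rm Pe}$ follows [BK]. For $k$ modulo $4$, put
$$
I_k(x;\sigma)=\frac1{2\pi}\int_0^{e^{(2k-1)\pi i/4}\infty}e^{\zeta^4/4+\sigma\zeta^2/2+ix\zeta}\,d\zeta ,
$$
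and define
$$
q_1=I_4-I_3,\qquad q_2=I_2-I_1,\qquad q_3=I_4-I_1 .
$$
Then $q=q_1+q_2$, and the substitution $\zeta\mapsto-\zeta$ gives $q_1(x)=-q_2(-x)$. Let $W_\sigma$ be the $3\times3$ matrix with columns $(q_j,q_j',q_j'')^T$. We write $u=e_1+e_2$ in $\mathbb C^3$ as well.

**Lemma 1.**

(a) *The functions $q_1,q_2,q_3$ form a basis of solutions of (12).*

(b) *A solution that is square integrable on the positive real axis is a multiple of $q_2$. A solution that is square integrable on the positive imaginary axis is a multiple of $q_3$.*

(c) *The matrix $\Pi_\sigma(x,y)=W_\sigma(x)^{-1}W_\sigma(y)$ satisfies*
$$
2\pi i(x-y)\,K^{\rm Pe}(y,x;\sigma)=e_1^T\Pi_\sigma(-y,-x)\,u-e_2^T\Pi_\sigma(y,x)\,u, \tag{13}
$$
$$
2\pi i(x-y)\,K^{\rm Pe}(x,y;-\sigma)=(e_2-e_1)^T\Pi_\sigma(ix,iy)\,u. \tag{14}
$$

*Proof.* The substitution $\zeta\mapsto i\zeta$ gives $I_k(ix;\sigma)=-iI_{k+1}(x;-\sigma)$. Hence
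$$
(q_1,q_2,q_3)(ix;\sigma)=i\,(q_1,q_2,q_3)(x;-\sigma)\,R,\qquad
R=\begin{pmatrix}0&1&0\\0&1&1\\1&-1&0\end{pmatrix}. \tag{15}
$$

Let $\phi$ solve the adjoint equation $\phi'''=\sigma\phi'+x\phi$, as $p$ does. Lagrange's bilinear form
$$
[\phi,g]=\phi g''-\phi'g'+(\phi''-\sigma\phi)g
$$
has derivative $\phi\,(g'''-\sigma g'+xg)$.

Integrating the $\zeta$-derivative of the integrand of $I_k$ gives $I_k'''-\sigma I_k'+xI_k=\frac i{2\pi}$. So each $q_j$ solves (12), and $[p,I_k]'=\frac i{2\pi}p$.

On the four rays, $|e^{\zeta^4/4+\sigma\zeta^2/2}|\le1$. Therefore $I_1,I_2$ and their derivatives are $O(1/|x|)$ as $x\to+\infty$, and the same holds for $I_3,I_4$ as $x\to-\infty$. The function $p$ is a Schwartz function with integral $1$. Thus $[p,I_k]$ equals $-\frac i{2\pi}\int_x^\infty p$ for $k=1,2$, and $\frac i{2\pi}\int_{-\infty}^xp$ for $k=3,4$. It follows that
$$
[p,q_1]=[p,q_2]=0,\qquad [p,q_3]=\frac i{2\pi}. \tag{16}
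$$

(a) Suppose $\sum c_jq_j=0$. By (16), $c_3=0$. By (15), and (16) for $-\sigma$, also $(Rc)_3=c_1-c_2=0$. Hence $c_1q=0$. The substitution $\zeta^2/2=i\eta$ gives $q'(0)=\frac1\pi\int_{\mathbb R}e^{-\eta^2+i\sigma\eta}d\eta\ne0$. So $c=0$.

(b) Let $g\in L^2(0,\infty)$ solve (12). Let $\phi$ be an adjoint solution with $\phi,\phi',\phi''$ bounded on $(0,\infty)$. Choose $\chi\in C_c^\infty(0,1)$ with integral $1$, and put $\chi_n(x)=\chi(x-n)$. Since $[\phi,g]$ is constant, integration by parts gives
$$
[\phi,g]=\int\chi_n[\phi,g]\,dx=\int_n^{n+1} g\,\big((\chi_n\phi)''+(\chi_n\phi')'+\chi_n(\phi''-\sigma\phi)\big)\,dx .
$$
The right side tends to $0$ as $n\to\infty$, so $[\phi,g]=0$.

This applies to $\phi=p$. It also applies to the solution $\tilde p$ given by the same integral along the path $i\infty\to0\to+\infty$. We have $p(0)>0$ and $p'(0)=0$, while $\tilde p'(0)=\frac i{2\pi}\int_{\mathbb R}e^{-\eta^2-\sigma\eta}d\eta\ne0$. So the conditions $[p,g]=[\tilde p,g]=0$ are independent and confine $g$ to a one-dimensional space. That space contains $q_2$, because $q_2=O(1/x)$ at $+\infty$.

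The second assertion follows by applying the first to $g(ix)$, which solves (12) with $-\sigma$, and using (15).

(c) By (16), the third row of $W_\sigma^{-1}$ is $-2\pi i\,(p''-\sigma p,\,-p',\,p)$. Since $W_\sigma u=(q,q',q'')^T$,
$$
e_3^T\Pi_\sigma(x,y)\,u=-2\pi i(x-y)\,K^{\rm Pe}(x,y;\sigma).
$$
By (15),
$$
\Pi_\sigma(ix,iy)=R^{-1}\Pi_{-\sigma}(x,y)R,\qquad \Pi_\sigma(-y,-x)=R^{-2}\Pi_\sigma(y,x)R^2 .
$$
Now (13) and (14) follow from $Ru=u$, $\ e_1^TR^{-2}=e_2^T+e_3^T$ and $(e_2-e_1)^TR^{-1}=-e_3^T$. ∎

## 4. Rescaling the differential equation

We need the following well-known sharpening of (C). It follows from the maximum principle.

**Lemma 2.** *As $\xi\to-\infty$, we have $w(\xi)=\sqrt{-\xi/2}+O(|\xi|^{-5/2})$ and $w'(\xi)=O(|\xi|^{-1/2})$.*

*Proof.* Put $w_0=\sqrt{-\xi/2}$, $\delta=w-w_0$ and $V=2w(w+w_0)$. Then $w''=V\delta$, so $\delta''=V\delta-w_0''$.

Let $L=-\xi$ be large. By (C), on $[\xi-1,\xi+1]$ we have $V\ge L$, $|\delta|\le\sqrt L$ and $|w_0''|\le L^{-3/2}$. The function
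$$
b(\eta)=L^{-5/2}+\sqrt L\,\frac{\cosh\big(\sqrt L(\eta-\xi)\big)}{\cosh\sqrt L}
$$
satisfies $b''=Lb-L^{-3/2}$. Hence $(b\pm\delta)''\le V(b\pm\delta)$ on this interval, which rules out a negative interior minimum of $b\pm\delta$. At the endpoints, $b\pm\delta\ge0$. Thus $|\delta(\xi)|\le b(\xi)=O(L^{-5/2})$.

It follows that $w''=V\delta=O(L^{-3/2})$. Taylor's formula then gives $w'(\xi)=w(\xi+1)-w(\xi)+O(L^{-3/2})=O(L^{-1/2})$. ∎

From now on the parameters run through a sequence satisfying (2), and we suppress the index. Put $d_0=\sqrt{(t^2-2s)/2}$. Then $d_0\sim t$, and Lemma 2 gives
$$
d=d_0+O(t^{-5}),\qquad \alpha=2(d^2-d_0^2)=O(t^{-4}),\qquad \beta=O(t^{-1}).
$$
Also
$$
t-d_0=\frac{t^2+2s}{2(t+d_0)}=\frac{\sigma+o(1)}{4\sqrt t}.
$$

Let $h=(2t+2d)^{1/4}\sim(4t)^{1/4}$. For a solution of (6), define
$$
f(x)=h^3\,(m_1+m_2)(x/h),\qquad g(x)=(m_1-m_2)(x/h).
$$
Adding and subtracting the two equations in (6), we obtain
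$$
\boxed{\ f''=\rho g'-xg+\mu f,\qquad g''=f'-\varepsilon xf+\nu g,\ } \tag{17}
$$
with the real coefficients
$$
\rho=2(t-d)h^2,\qquad \varepsilon=h^{-6},\qquad \mu=(\alpha-\beta)h^{-2},\qquad \nu=(\alpha+\beta)h^{-2}.
$$
By the estimates above,
$$
\rho\to\sigma,\qquad 0<\varepsilon\to0,\qquad \mu,\nu=O(\varepsilon). \tag{18}
$$

We regard (17) as a first order system for $\mathbf y=(g,g',f',f)^T$. Its coefficients converge, locally uniformly in $\mathbb C$, to those of
$$
f''=\sigma g'-xg,\qquad g''=f'. \tag{19}
$$
The solutions of (19) are the pairs in which $g$ solves the Pearcey equation (12) and $f=g'+\text{const}$.

## 5. Two energy estimates

The decay in (7) is known only for fixed parameters. The next lemma turns it into bounds that are uniform along the sequence.

**Lemma 3.** *There is a constant $C$ such that, far enough along the sequence, every solution of (17) has the following properties.*

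(a) *If $\mathbf y(x)=O(e^{-x})$ as $x\to+\infty$, then $\displaystyle\int_0^\infty\big(|f|^2+|g|^2\big)\,dx\le C|\mathbf y(0)|^2$.*

(b) *If $\mathbf y(ir)\to0$ as $r\to+\infty$, then $\displaystyle\int_0^\infty|g(ir)|^2\,dr\le C|\mathbf y(0)|^2$.*

*Proof.* All constants below are uniform along the sequence. By Gronwall's inequality, $|\mathbf y(x)|\le C|\mathbf y(0)|$ on any fixed disc. So only the tails of the integrals need to be estimated.

(a) The coefficients of (17) are real, so we may assume that $f$ and $g$ are real on $\mathbb R$. Put $k=1-\rho$ and
$$
E=2f'g'+x(g^2+\varepsilon f^2)+2k(gg'-\varepsilon ff').
$$
When we differentiate using (17), all terms containing $x$ cancel:
$$
\begin{aligned}
E'={}&2(1-k\varepsilon)f'^2+2g'^2+(1+2k\nu)g^2+(1-2k\mu)\varepsilon f^2\\
&+2(k+\nu)\,gf'+2(\mu-k\varepsilon\rho)\,fg'.
\end{aligned}
$$
Let $X=(f'^2+g'^2)^{1/2}$ and $H=(g^2+\varepsilon f^2)^{1/2}$. By (18), far enough along the sequence the terms of $E+E'$ satisfy the following bounds.

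- The terms $2(1-k\varepsilon)f'^2+2f'g'+2g'^2$ sum to at least $\frac34X^2$.
- The terms in $g^2$ and $f^2$ sum to at least $xH^2$.
- The remaining terms are in $gg'$, $gf'$, $ff'$ and $fg'$. The first two have bounded coefficients, and the last two have coefficients $O(\varepsilon)$. So their sum is at most $C_0XH$ in absolute value.

Since $C_0XH\le\frac14X^2+C_0^2H^2$, we obtain
$$
(e^xE)'\ge\tfrac12e^x(X^2+H^2)\qquad\text{for }x\ge x_0:=C_0^2+1 .
$$
By hypothesis $e^xE\to0$ at $+\infty$. Hence
$$
\int_{x_0}^\infty e^x(f'^2+g^2)\,dx\le-2e^{x_0}E(x_0)\le C|\mathbf y(0)|^2 .
$$
This gives the bound for $g$. Since $f(+\infty)=0$, the Cauchy–Schwarz inequality gives $|f(x)|\le\int_x^\infty|f'|\le Ce^{-x/2}|\mathbf y(0)|$ for $x\ge x_0$. This gives the bound for $f$.

(b) Evaluate $f,g$ and their $x$-derivatives at $x=ir$, and put
$$
Q(r)=\operatorname{Re}\big(f'\bar g+g'\bar f\big)-\tfrac12\big(\rho|g|^2+|f|^2\big).
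$$
By (17),
$$
\frac{dQ}{dr}=-\operatorname{Im}\big[(f''-\rho g')\bar g+(g''-f')\bar f\,\big]
=r\big(|g|^2+\varepsilon|f|^2\big)+(\nu-\mu)\operatorname{Im}(f\bar g).
$$
Eventually $|\nu-\mu|\le\sqrt\varepsilon$, and then the last term is at most $\frac12(|g|^2+\varepsilon|f|^2)$ in absolute value. So $dQ/dr\ge\frac12|g|^2$ for $r\ge1$. Since $Q(+\infty)=0$,
$$
\int_1^\infty|g(ir)|^2\,dr\le-2Q(1)\le C|\mathbf y(0)|^2. \qquad ∎
$$

## 6. Proof of the theorem

**Claim.** *The upper left $2\times2$ block of $N(x/h,y/h)$ converges to that of $\Pi_\sigma(x,y)$, locally uniformly in $\mathbb C^2$.*

It suffices to show that every subsequence has a further subsequence along which this holds.

*Normalization.* Let $Y(x)$ be the matrix whose columns are the vectors $\mathbf y$ associated with the four columns of $\widehat M$. By (B), $Y(x)=T\widehat M(x/h)$, where $T$ is invertible and independent of $x$. Set
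$$
Z=YD,\qquad D=\begin{pmatrix}\kappa I_2&0\\0&G\end{pmatrix}.
$$
Choose $\kappa>0$ so that the second column of $Z(0)$ is a unit vector. Choose $G\in GL_2(\mathbb C)$ so that the last two columns of $Z(0)$ are orthonormal. Because of the form of $D$, the matrix
$$
Z(x)^{-1}Z(y)=D^{-1}N(x/h,y/h)\,D
$$
has the same upper left $2\times2$ block as $N(x/h,y/h)$.

Write $(f_j,g_j)$ for the solution of (17) in column $j$ of $Z$. By (9), $\widehat M(-z)e_1=P\widehat M(z)e_2$, which means that
$$
f_1(x)=f_2(-x),\qquad g_1(x)=-g_2(-x). \tag{20}
$$
In particular, the first column of $Z(0)$ is also a unit vector.

*Compactness.* Pass to a subsequence along which $Z(0)$ converges. Solutions of linear ODEs depend continuously on the coefficients and the initial data. So $Z$ converges locally uniformly in $\mathbb C$ to a matrix solution $Z_\infty$ of (19). From now on $(f_j,g_j)$ refers to the columns of $Z_\infty$. The relation (20) persists in the limit.

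*Identification of the limit.* By (7), Lemma 3(a) applies to the second column of $Z$, and Lemma 3(b) applies to the last two. By Fatou's lemma, the same bounds hold for $Z_\infty$.

Thus $f_2,g_2\in L^2(0,\infty)$, and Lemma 1(b) gives $g_2=cq_2$ for some constant $c$. If $c$ were $0$, then $f_2$ would be a square integrable constant, and the whole column would vanish. This is impossible, since the column is a unit vector at $0$. So $c\ne0$, and (20) gives $g_1=cq_1$.

Lemma 1(b) also gives $g_3,g_4\in\mathbb Cq_3$. The solutions of (19) with $g\in\mathbb Cq_3$ form a two-dimensional space, with basis $(f,g)=(q_3',q_3)$ and $(f,g)=(1,0)$. The last two columns of $Z_\infty$ are orthonormal at $0$, so they form another basis of this space.

Hence, after multiplying every $D$ by one fixed invertible matrix of the same block form, we may assume that
$$
Z_\infty=\begin{pmatrix}W_\sigma&0\\ *&1\end{pmatrix}.
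$$
This matrix is invertible by Lemma 1(a). Therefore $Z(x)^{-1}Z(y)\to Z_\infty(x)^{-1}Z_\infty(y)$ locally uniformly. The upper left $3\times3$ block of the limit is $\Pi_\sigma(x,y)$. This proves the Claim.

*Conclusion.* Since $\lambda/h\to1$ and the convergence is locally uniform, the Claim also holds with $\lambda$ in place of $h$. Compare (10) with (13), and (11) with (14). This shows that (3) and (5) hold locally uniformly in $\mathbb C^2$ after both sides are multiplied by $x-y$.

To remove this factor, fix $r>0$. On the set $|x|=r+1$, $|y|\le r$ we have $|x-y|\ge1$, so (3) and (5) hold uniformly there. The kernels are entire, so the maximum principle in $x$ gives uniform convergence for $|x|,|y|\le r$. Finally, (4) follows from (3), as shown in Section 2. ∎
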